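# Generic simplicity and algebraic independence of resonances for Dirichlet, Neumann and Robin obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiong proved that the Dirichlet resonances of a generic obstacle are simple, and left the Neumann and Robin cases open. We settle these cases in all dimensions n ≥ 2. For all three boundary conditions we prove more: the resonances of a generic obstacle are algebraically independent over ℚ, and every obstacle in a generic d-parameter family satisfies Σ(m(λ)−1) ≤ d. It suffices to deform an arbitrarily small piece of the boundary. We also prove that defective resonances exist, and that the bound is sharp for even d.

## 1. Introduction

Let $n\ge2$. An *obstacle* is a nonempty bounded open set $\mathcal O\subset\mathbb R^n$ with $C^1$ boundary and connected exterior $\Omega=\mathbb R^n\setminus\overline{\mathcal O}$. We consider $-\Delta$ on $\Omega$ with the Dirichlet condition or with the Robin condition
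$$\partial_{\mathbf n}u+\gamma u=0,\qquad \gamma\in L^\infty(\partial\mathcal O;\mathbb C),$$
where $\mathbf n$ points out of $\Omega$. The Neumann condition is $\gamma=0$.

The resolvent $\mathcal R(\lambda)=(-\Delta-\lambda^2)^{-1}$ continues meromorphically to $\Lambda$, which is $\mathbb C\setminus\{0\}$ for odd $n$ and its logarithmic cover for even $n$. Its poles in $\Lambda$ are the *resonances*; the threshold $0$ is not counted. Their multiplicities are
$$m(\lambda_0)=\operatorname{rank}\oint_{\lambda_0}\mathcal R(\lambda)\,2\lambda\,d\lambda .$$
A *list* of resonances is a tuple in which each resonance $\lambda$ occurs at most $m(\lambda)$ times. In algebraic statements, points of $\Lambda$ are replaced by their projections to $\mathbb C$.

### Previous results

Klopp and Zworski [KZ] proved generic simplicity of resonances under potential perturbations. For obstacles, the best result I know is Xiong's [X]: all *Dirichlet* resonances of a generic $C^\kappa$ obstacle, $2\le\kappa\le\infty$, are simple. Remark 1 of [X] poses the Neumann and Robin cases as an open problem. Matsushima and Yamada [MY] state as open whether a Neumann resonance can be defective, and give numerical evidence that it can.

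More is known for self-adjoint eigenvalue problems:

- generic simplicity [U, H];
- generic linear independence over $\mathbb Q$ [PS, FHL];
- non-crossing rules for generic families of metrics [GK].

These results do not cover resonances.

### New results

Fix a smooth obstacle $\mathcal O_0$, a boundary condition, and any open ball $U$ meeting $\partial\mathcal O_0$. For $1\le\kappa\le\infty$ and $d\ge0$, let $\mathcal F_d^\kappa$ be the Baire space of $C^\kappa$ maps $\Phi:[0,1]^d\times\mathbb R^n\to\mathbb R^n$ such that each $\Phi_t$ is a diffeomorphism equal to the identity outside $U$. The obstacle $\Phi_t(\mathcal O_0)$ carries the Robin coefficient $\gamma\circ\Phi_t^{-1}$.

**Theorem A.** *For a residual set of $\Phi\in\mathcal F_d^\kappa$, for every $t\in[0,1]^d$ and every list $(\lambda_1,\dots,\lambda_N)$ of resonances of $\Phi_t(\mathcal O_0)$,*
$$\operatorname{trdeg}_{\mathbb Q}\mathbb Q(\lambda_1,\dots,\lambda_N)\ge N-d .$$
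*In particular $\sum_\lambda(m(\lambda)-1)\le d$, where the sum runs over all resonances. For $d=0$, all resonances of a generic Dirichlet, Neumann or Robin obstacle are simple and algebraically independent over $\mathbb Q$.*

The proof gives openness and density for each compact set of frequencies. These are local statements, so the case $d=0$ also holds in the topology of [X]. Algebraic independence and the cases $d\ge1$ are new even for the Dirichlet condition.

For real boundary conditions, the resonances are symmetric under $\lambda\mapsto\lambda^*=e^{i\pi}\bar\lambda$. Hence, along a generic path of obstacles, all resonances off the imaginary axis stay simple.

There is a second common convention for a variable Robin coefficient. For it we prove generic simplicity.

**Theorem B.** *Let $\gamma\in C^\infty(\mathbb R^n;\mathbb C)$, and give each obstacle the coefficient $\gamma|_{\partial\mathcal O}$. For a residual set of $\Phi\in\mathcal F_0^\kappa$, all resonances of $\Phi(\mathcal O_0)$ are simple.*

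**Theorem C.** *Take the Dirichlet or Neumann condition. Let $\mathcal O_0$ be the unit ball, $U$ a larger concentric ball, and $J\ge1$.*

1. *Arbitrarily $C^1$-close to $\mathcal O_0$ there is a smooth obstacle with $2J$ defective resonances: each has multiplicity two and a one-dimensional space of resonant states.*
2. *Every family in some nonempty open subset of $\mathcal F^\kappa_{2J}$ contains an obstacle with $\sum(m(\lambda)-1)\ge2J$.*

Theorem A rests on a statement about every smooth obstacle. Given distinct resonances $\lambda_1,\dots,\lambda_J$ of $\mathcal O$, let $P_V$ be the monic polynomial whose roots are the resonances of $(\mathrm{id}+V)(\mathcal O)$ near them. It extends holomorphically to small complex vector fields $V$ (§2).

**Theorem D.** *Let $\mathcal O$ be smooth, let $U$ meet $\partial\mathcal O$, and let $N=\sum m(\lambda_j)$. There are $V_1,\dots,V_N\in C_c^\infty(U;\mathbb R^n)$ such that $s=0$ is an isolated solution in $\mathbb C^N$ of $P_{s_1V_1+\dots+s_NV_N}=P_0$.*

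**Method.** Resonances depend analytically on Lipschitz deformations. A failure of Theorem D would therefore propagate to obstacles with conical points. At a suitable conical point, we show that the first variations satisfy no linear relation.

Propagating spectral information along analytic families of domains is a familiar idea; see [PS]. We also use the observation that an oscillating boundary multiplies a Robin coefficient [DD, AB]. Standard facts on complex analytic sets, including Remmert's proper mapping theorem and the dimension inequalities, can be found in [C].

## 2. Reduction to symmetric matrices

All pairings are bilinear. We write $z=\lambda^2$ and use it as a local coordinate on $\Lambda$.

Take $B_R\supset\overline{\mathcal O}\cup\overline U$ and put $\Omega_R=\Omega\cap B_R$. *The shell* means a region $R'<|x|<R$ disjoint from $\overline{\mathcal O}\cup\overline U$. Let $\mathcal H=H^1(\Omega_R)$, with zero trace on $\partial\mathcal O$ in the Dirichlet case.

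The outgoing Dirichlet-to-Neumann map $\mathcal N(\lambda)$ on $\partial B_R$ multiplies spherical harmonics of degree $\ell$ by
$$\partial_r\log\big(r^{1-n/2}H^{(1)}_{\ell+n/2-1}(\lambda r)\big)\big|_{r=R}.$$
This is $-\ell/R+O(1)$ as $\ell\to\infty$, locally uniformly on $\Lambda$. The poles of $\mathcal N$ are discrete and scale like $1/R$. We always choose $R$ so that they avoid the finitely many points under study.

A *parameter* is a pair $\xi=(V,\beta)$, where $V$ is a complex Lipschitz field vanishing outside $U$ and $\beta\in L^n(\partial\mathcal O)$. Put $\|\xi\|=\max(\|DV\|_\infty,\|\beta\|_{L^n})$, and write $V$ for $(V,0)$. For small $\xi$, let $\Psi=\mathrm{id}+V$, let $\mathrm{Jac}_V$ be its tangential Jacobian on $\partial\mathcal O$, and define $T(\lambda,\xi):\mathcal H\to\mathcal H'$ by
$$
\begin{aligned}
T[u,v]={}&\int_{\Omega_R}\big(D\Psi^{-T}\nabla u\cdot D\Psi^{-T}\nabla v-zuv\big)\det D\Psi\\
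&+\int_{\partial\mathcal O}(\gamma+\beta)\,\mathrm{Jac}_V\,uv-\int_{\partial B_R}(\mathcal N(\lambda)u)\,v .
\end{aligned}\tag{1}
$$
In the Dirichlet case the middle term is absent.

The trace $\mathcal H\to L^{2n/(n-1)}(\partial\mathcal O)$ is compact. So $T$ is symmetric, holomorphic in $(\lambda,\xi)$, and coercive up to a compact operator. It is therefore Fredholm of index zero, and it is invertible far up the imaginary axis.

The inverse $T(\lambda,0)^{-1}$ is the resolvent truncated to $\Omega_R$. This gives the meromorphic continuation, also for complex $\gamma$. For real $V$, (1) is the pullback of the corresponding form for $\Psi(\mathcal O)$ with coefficient $(\gamma+\beta)\circ\Psi^{-1}$.

### The Grushin problem

We use the standard reduction described in [SZ]. Fix $(\lambda_*,\xi_*)$ and let $g=\dim\ker T(\lambda_*,\xi_*)$. Choose $f=(f_1,\dots,f_g)$ in $\mathcal H'$ restricting to a basis of the dual of this kernel. By symmetry of $T$, the following inverse exists near $(\lambda_*,\xi_*)$:
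$$\begin{pmatrix}T&f\\ f^T&0\end{pmatrix}^{-1}=\begin{pmatrix}T^\#&\mathbf u\\ \mathbf u^T&-M\end{pmatrix},\qquad \mathbf u=(u_1,\dots,u_g).$$
The $g\times g$ matrix $M$ is symmetric and holomorphic, and it vanishes at the base point. We have $T\mathbf u=fM$ and $f^T\mathbf u=I$. Consequently
$$\ker T=\mathbf u\ker M,\qquad T^{-1}=T^\#+\mathbf uM^{-1}\mathbf u^T,\qquad \partial M_{ab}=(\partial T)[u_a,u_b]\tag{2}$$
for every derivative $\partial$ in $(\lambda,\xi)$.

Whenever no nonzero element of the kernel vanishes on the shell, we take the $f_a$ to be test functions in the shell. For real $V$ this is always possible, since solutions are real analytic and the exterior is connected.

Put $m(\lambda,\xi)=\operatorname{ord}_\lambda\det M(\cdot,\xi)$. By (2) and the Smith normal form, this is the dimension of the space of principal parts at $\lambda$ of $T^{-1}h$, where $h$ runs over holomorphic $\mathcal H'$-valued germs. So it does not depend on $f$ or on the base point.

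For an actual obstacle, this number is the multiplicity of §1. To see this, let $\sum_{i\ge1}A_i(z-z_0)^{-i}$ be the principal part of $\mathcal R$. On $C_c^\infty(\Omega)$ we have
$$A_{i+1}=(-\Delta-z_0)A_i=A_i(-\Delta-z_0).$$
By density, it suffices to use polynomials $h$ with coefficients in $C_c^\infty(\Omega_R)$. Each principal part is then determined by its residue, and the residues form the space $A_1(C_c^\infty(\Omega_R))|_{\Omega_R}$. The Schwartz kernel of $A_1$ is annihilated by a power of $-\Delta-z_0$ in each variable, so it is real analytic. Hence this space has dimension $\operatorname{rank}A_1$.

It follows from Rouché's theorem that resonances, counted with multiplicity, are continuous under $C^1$ deformations. It also follows that $P_V$ is holomorphic in $V$.

**Lemma 1.** *Let $\xi_i=(V_i,\beta_i)$ and $\xi=(V,\beta)$ be small parameters for which the inverses in a fixed Grushin problem are uniformly bounded for $\lambda$ in a disc. Suppose that $DV_i\to DV$ a.e. and that $(\gamma+\beta_i)\mathrm{Jac}_{V_i}\rightharpoonup(\gamma+\beta)\mathrm{Jac}_V$ in $L^n$. Then $M(\cdot,\xi_i)\to M(\cdot,\xi)$ locally uniformly in the disc.*

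*Proof.* Dominated convergence and compactness of the trace give $T(\lambda,\xi_i)\to T(\lambda,\xi)$ strongly. The uniformly bounded inverses then converge strongly. Apply Vitali's theorem. ∎

The uniform bound holds, in particular, on a small ball around the base point.

### Hadamard's formula

For solutions $u,v$ of $(\Delta+z)u=0$, put
$$Q(u,v)=\nabla u\cdot\nabla v-zuv=\tfrac12\Delta(uv).$$
The derivative of the volume integrand in (1), at $V=0$ in the direction $W$, is
$$(\operatorname{div}W)\,Q(u,v)-(DW+DW^T)\nabla u\cdot\nabla v .$$
This is the divergence of $WQ(u,v)-(W\cdot\nabla u)\nabla v-(W\cdot\nabla v)\nabla u$. If $u,v$ are $C^2$ up to the boundary near $\operatorname{supp}W$, the derivative of the volume term is therefore
$$\int_{\partial\mathcal O}(W\cdot\mathbf n)\,Q(u,v)-(W\cdot\nabla u)\,\partial_{\mathbf n}v-(W\cdot\nabla v)\,\partial_{\mathbf n}u .\tag{3}$$
This equals $\int(W\cdot\mathbf n)Q(u,v)$ for the Neumann condition, and its negative for the Dirichlet condition.

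## 3. Good cones

In this section the boundary condition is Dirichlet or Neumann. Neumann cones will be used for all Robin problems.

Let $\mathcal K=\{r\omega:r>0,\ \omega\in\Sigma\}$, where $\Sigma\subset S^{n-1}$ is a smooth connected domain. Let $\psi_k$ be a real orthonormal eigenbasis of $-\Delta_S$ on $\Sigma$. Write the eigenvalues as $\alpha_k(\alpha_k+n-2)$ with $\alpha_k\ge0$, and put $\nu_k=\alpha_k+n/2-1$. Call $\mathcal K$ *good* if:

- **(a)** $\alpha_k-\alpha_l\notin\mathbb Z$ for $k\ne l$, and $\alpha_k\notin\mathbb Z$ unless $\alpha_k=0$;
- **(b)** for each $\sigma\in\mathbb R$, only finitely many pairs $(k,l)$ satisfy $\alpha_k+\alpha_l\in\sigma+\mathbb Z$.

**Lemma 2.** *For every $\eta>0$ there is a good cone $\{x_n>c(x')\}$, where $c$ is homogeneous of degree one, smooth off $0$, and $|\nabla c|<\eta$.*

*Proof.* Choose a smooth domain $D\subset\mathbb R^{n-1}$, $C^1$-close to the unit ball, with simple spectrum. For $n=2$, take an interval. For $n\ge3$, use the classical theorem that Dirichlet and Neumann eigenvalues of bounded domains are generically simple ([U], [H, Ch. 6]).

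Give $D$ the metrics $g_s=4(1+s^2|y|^2)^{-2}|dy|^2$, $s\in\mathbb R$. By the Rellich–Kato theorem [K, Ch. VII, §§3–4], their eigenvalues can be labelled as real analytic functions $\mu_k(s)$ on $\mathbb R$. For $s>0$, stereographic projection identifies $(D,s^2g_s)$ with a domain $\Sigma_s\subset S^{n-1}$. For $s$ near $1$, this domain is $C^1$-close to a hemisphere.

The exponents $\alpha_k(s)$ of $\Sigma_s$ are analytic for $s>0$, and $s\alpha_k(s)\to\sqrt{\mu_k(0)}$ as $s\to0$. Choose $s$ near $1$ at which no nonconstant finite integer combination of the functions $\alpha_k$ takes an integer value. This excludes only countably many $s$. Then
$$\sum n_k\alpha_k(s)\in\mathbb Z\quad\Longrightarrow\quad\sum n_k\sqrt{\mu_k(0)}=0 .$$
The numbers $\mu_k(0)$ are distinct, which gives (a). They tend to infinity, which gives (b). ∎

A *cone solution* is an $H^1$ solution of $(\Delta+z)u=0$ near the vertex of $\mathcal K$ that satisfies the boundary condition on $\partial\mathcal K$. Separation of variables gives
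$$u=\sum_kb_kF_k(z,r)\psi_k(\omega),\qquad F_k=r^{\alpha_k}\sum_{p\ge0}\frac{(-zr^2/4)^p}{p!\,\Gamma(\nu_k+p+1)},\tag{4}$$
because the second radial solution is not in $H^1$.

For $|z|r^2\le1$, the modulus $|F_k|$ is within a factor $2$ of $r^{\alpha_k}/\Gamma(\nu_k+1)$. So the part of (4) with $\alpha_k\ge A$ is $O(r^A)$ in $L^2(\Sigma)$. By elliptic estimates on dyadic annuli, it is $O(r^A)$ pointwise up to $\partial\mathcal K$, with gradient $O(r^{A-1})$. In holomorphic families, the $b_k$ are holomorphic and these bounds are locally uniform in $z$.

**Lemma 3.** *Let $\mathcal K$ be good.*

**(i)** *If a cone solution extends to a solution in a ball around the vertex, then it is radial.*

**(ii)** *For $1\le j\le J$, let $z_j\ne0$, and let $u_{j1}(z),\dots,u_{jg_j}(z)$ be cone solutions holomorphic near $z_j$. Assume that, for each $w$, the functions $u_{ja}(z_j)$ with $z_j=w$ are linearly independent. Let $C_j(z)$ be symmetric meromorphic matrices such that*
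$$\sum_j\operatorname*{Res}_{z=z_j}\sum_{a,b}C_j^{ab}(z)\,Q\big(u_{ja}(z),u_{jb}(z)\big)=0\tag{5}$$
*on $\partial\mathcal K\setminus\{0\}$ near the vertex. Then each $C_j$ is holomorphic at $z_j$.*

*Proof.* (i) The function $b_kF_k(z,r)=\int_\Sigma u(r\omega)\psi_k(\omega)\,d\omega$ is analytic at $r=0$. By (a), $b_k=0$ unless $\alpha_k=0$, in which case $\psi_k$ is constant.

(ii) By forming block diagonal matrices, we may assume that the $z_j$ are distinct. Let $b_{jk}(z)\in\mathbb C^{g_j}$ be the vector of $k$-th coefficients in (4), and put $D_{jkl}=b_{jk}^TC_jb_{jl}$.

It suffices to show that every $D_{jkl}$ is holomorphic. Indeed, by linear independence the vectors $b_{jk}(z_j)$ span $\mathbb C^{g_j}$. So some of the $b_{jk}(z)$ form an invertible matrix $B(z)$, and $B^TC_jB$ is then holomorphic.

The product formula for Bessel functions [DLMF, 10.8.3] reads
$$F_kF_l=\sum_{p\ge0}c_{kl}(p)\,z^pr^{\alpha_k+\alpha_l+2p},$$
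$$c_{kl}(p)=\frac{(-1/4)^p\,\Gamma(\nu_k+\nu_l+2p+1)}{p!\,\Gamma(\nu_k+\nu_l+p+1)\,\Gamma(\nu_k+p+1)\,\Gamma(\nu_l+p+1)}.$$
Also $\Delta(r^\tau\psi_k\psi_l)=r^{\tau-2}q_{kl}(\tau)$, where
$$q_{kl}(\tau)=\tau(\tau+n-2)\psi_k\psi_l+\Delta_S(\psi_k\psi_l).$$

Fix a pair $(k_0,l_0)$. The Cauchy data of an eigenfunction cannot vanish on an open subset of $\partial\Sigma$. Hence we can fix $\omega\in\partial\Sigma$ at which $q_{k_0l_0}$ is a nonzero polynomial. In the Dirichlet case this uses $\Delta_S(\psi_k\psi_l)=2\partial_{\mathbf n}\psi_k\,\partial_{\mathbf n}\psi_l$ on $\partial\Sigma$.

Put $\sigma=\alpha_{k_0}+\alpha_{l_0}$. By (b), the set $I$ of pairs with $\alpha_k+\alpha_l=\sigma+2e_{kl}$, $e_{kl}\in\mathbb Z$, is finite. Along the ray $r\omega$, the left side of (5) has an asymptotic expansion in a discrete set of powers of $r$, and all its coefficients vanish. For large integers $p$, the coefficient of $r^{\sigma+2p-2}$ gives
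$$\sum_j\sum_{(k,l)\in I}c_{kl}(p-e_{kl})\,q_{kl}(\sigma+2p)\operatorname*{Res}_{z=z_j}\big(z^{p-e_{kl}}D_{jkl}(z)\big)=0.\tag{6}$$

Each residue is $z_j^p$ times a polynomial in $p$. That polynomial is zero exactly when $D_{jkl}$ is holomorphic. Moreover, with $\sigma'=\sigma+n-2$, the number $c_{kl}(p-e_{kl})$ is a nonzero rational function of $p$ times
$$\frac{(-1/4)^p\,\Gamma(\sigma'+2p+1)}{p!\,\Gamma(\sigma'+p+1)}\cdot\frac1{\Gamma(p+\nu_k)\Gamma(p+\nu_l)} .$$
The first factor is common to all terms, and the pairs $(k,l)$ and $(l,k)$ contribute equally. So (6) is a linear relation over $\mathbb C(p)$ among the sequences
$$t_{jkl}(p)=\frac{z_j^p}{\Gamma(p+\nu_k)\Gamma(p+\nu_l)},\qquad k\le l .$$

These sequences are linearly independent over $\mathbb C(p)$, by the usual argument for hypergeometric terms (cf. [PWZ]). Take a shortest nontrivial relation $\sum_is_i=0$, where each $s_i=\phi_it_{jkl}$ with $\phi_i\ne0$ rational. It has at least two terms. Put
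$$\rho_i(p)=\frac{s_i(p+1)}{s_i(p)}=\frac{\phi_i(p+1)}{\phi_i(p)}\,\frac{z_j}{(p+\nu_k)(p+\nu_l)} .$$
The relation $\sum(\rho_i-\rho_1)s_i=0$ is shorter, so all the $\rho_i$ are equal. But $\rho_i$ determines $z_j=\lim p^2\rho_i(p)$. By (a), it also determines $\{k,l\}$: when the orders of $\rho_i$ are summed over a coset of $\mathbb Z$, the factor $\phi_i(p+1)/\phi_i(p)$ contributes zero. This is a contradiction.

Hence $D_{jk_0l_0}$ is holomorphic for every $j$. ∎

## 4. Transversality at conical points

Let $\mathcal O$ be smooth and $y\in U\cap\partial\mathcal O$. Choose Euclidean coordinates centred at $y$ in which $\Omega$ is locally $\{x_n>\varphi(x')\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Take $c$ from Lemma 2 and a cutoff $\chi$ equal to $1$ near $0$. The field
$$\chi(x/\delta)\,\big(c(x')-\varphi(x')\big)\,\mathbf e_n$$
has norm $O(\eta+\delta)$ and is smooth off the axis $x'=0$. It deforms $\Omega$, near $y$, into a good cone. We say that it *inserts a cone at $y$*.

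Let $G$ be a sum of such fields, with disjoint supports, at two or more points $y_1,y_2,\dots$. A *test field* is a real smooth field $w\,\mathbf e_n$, in the coordinates at $y_1$, with compact support in a fixed small neighbourhood of $y_1$ minus the axis.

Let $\mathcal S_{g,m}$ be the space of symmetric $g\times g$ matrices over $\mathbb C[\zeta]/(\zeta^m)$.

**Proposition 4.** *Let $\xi_*=(Y+G,\beta)$ be small, and let $\lambda_1,\dots,\lambda_J\in\Lambda$ be distinct. Assume that:*

- *the complex field $Y$ is supported in a compact set $S\subset U$ disjoint from $\operatorname{supp}G$ and from the $y_i$, and $\Omega_R\setminus S$ is connected;*
- *in the Robin case, $\gamma+\beta=0$ near $y_1$ and $y_2$;*
- *no nonzero element of $\ker T(\lambda_j,\xi_*)$ vanishes on the shell.*

*Let $M_j$ be the $g_j\times g_j$ Grushin matrix based at $(\lambda_j,\xi_*)$. For every $m$, the derivatives at $\xi_*$, along test fields, of*
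$$\mathcal J(\xi)=\big(M_j(\cdot,\xi)\bmod (z-z_j)^m\big)_{j\le J}$$
*span $\prod_j\mathcal S_{g_j,m}$ over $\mathbb C$.*

*Proof.* Transport all functions by $\mathrm{id}+G$. Elements of the kernels become real analytic solutions on the connected set $\Omega_*=(\mathrm{id}+G)(\Omega_R\setminus S)$. They are cone solutions at $y_1$ and $y_2$.

*Step 1: independence on different sheets.* Consider the $\lambda_j$ having a given square $z$. Suppose that $v_j\in\ker T(\lambda_j,\xi_*)$ and that $\sum v_j=0$ on an open subset of $\Omega_*$, hence on all of $\Omega_*$. We claim that every $v_j$ is zero. On the shell, each spherical harmonic coefficient of $v_j$ is a multiple of $r^{1-n/2}H^{(1)}_\nu(\lambda_jr)$, with $\nu=\ell+n/2-1$.

For odd $n$ there are at most two such points, $\pm\lambda$. Their radial functions are independent, and the claim follows.

For even $n$, write $\lambda_j=e^{i\pi h_j}\lambda$ with distinct integers $h_j$. Then
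$$H^{(1)}_\nu(\lambda_jr)=(-1)^{h_j\nu}\big(H^{(1)}_\nu-2h_jJ_\nu\big)(\lambda r).$$
Comparing the coefficients of $J_\nu$ in $\sum v_j=0$, we see that $v=\sum h_jv_j$ has no $H_\nu^{(1)}$ terms. So $v$ extends from the shell to a solution $\tilde v$ in $B_R$: solve the Dirichlet problem in a concentric ball for which $z$ is not an eigenvalue. By analyticity, $\tilde v=v$ on $\Omega_*$.

By Lemma 3(i) and analyticity, $\nabla\tilde v(x)$ is everywhere parallel to both $x-y_1$ and $x-y_2$. Hence $\tilde v$ is constant, and it is zero because $z\neq0$. Thus $\sum h_jv_j=0$. Iterating gives $\sum h_j^sv_j=0$ for all $s\ge0$, and Vandermonde's determinant proves the claim.

*Step 2: duality.* Every linear functional on $\prod\mathcal S_{g_j,m}$ has the form $\sum_j\operatorname{Res}_{z_j}\operatorname{tr}(C_j\,\cdot\,)$, where the $C_j$ are symmetric principal parts. Suppose that it annihilates $\partial_W\mathcal J$ for all test fields $W$.

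The Grushin functions $u_{ja}(z)$ are cone solutions at $y_1$, because the sources $f_a$ lie in the shell. Apply (2), and apply (3) in the deformed domain. Normal components of test fields give arbitrary real test functions on $\partial\mathcal K\setminus\{0\}$ near the vertex, so (5) holds. By Step 1 and Lemma 3(ii), all $C_j$ vanish. ∎

**Lemma 5.** *For $g\ge1$, the set $\{M\in\mathcal S_{g,m}:\det M=0\bmod\zeta^m\}$ has codimension at least $m$.*

*Proof.* The set is invariant under scaling, so each of its components contains $0$. Its intersection with the space of diagonal matrices is the union of the subspaces $\{\operatorname{ord}M_{aa}\ge k_a\text{ for all }a\}$ with $\sum k_a=m$. Each has codimension $m$ in that space. Apply the dimension inequality for intersections at $0$. ∎

## 5. Proof of Theorem D

Put $m_j=m(\lambda_j)$, and use Grushin problems based at $(\lambda_j,0)$. Near $0$, the set
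$$\mathcal Z=\{\xi:\ m(\lambda_j,\xi)\ge m_j\text{ for all }j\}$$
is defined by $N$ holomorphic equations, and $P_V=P_0$ exactly when $V\in\mathcal Z$.

Choose balls $U_1,\dots,U_N\Subset U$, centred on $\partial\mathcal O$ and with disjoint closures. Take them so small that removing any collection of their closures leaves $\Omega_R$ connected. We choose nonzero real fields $V_i\in C_c^\infty(U_i)$ inductively.

Suppose that $0\le q<N$ and that $0$ is isolated in $\mathcal Z\cap E$, where $E=\operatorname{span}_{\mathbb C}(V_1,\dots,V_q)$. Assume, for a contradiction, that no $V_{q+1}$ can be added with this property preserved.

Choose a small ball $B\subset E$ with $\mathcal Z\cap\overline B=\{0\}$. Then choose a small $\varepsilon>0$ such that $Y+\xi\notin\mathcal Z$ whenever $Y\in\partial B$ and $\|\xi\|<\varepsilon$. Let $\mathcal D$ be the set of parameters supported in $U_{q+1}$ with norm less than $\varepsilon$, and put
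$$\mathcal C=\{\xi\in\mathcal D:\ Y+\xi\in\mathcal Z\text{ for some }Y\in B\}.$$
This set has two properties.

- **(P1)** On every finite-dimensional complex affine slice of $\mathcal D$, it is an analytic subset. This is Remmert's theorem: the projection from $\{(Y,\xi):Y\in B,\ Y+\xi\in\mathcal Z\}$ is proper by the choice of $\varepsilon$.
- **(P2)** It is closed in $\mathcal D$ under the convergence of Lemma 1. To see this, pass to a subsequence along which the corresponding $Y_i$ converge.

**Step 1: reaching cones.** Let $V\in C_c^\infty(U_{q+1};\mathbb R^n)$ with $0<\|V\|<\varepsilon$. By assumption, $0$ is not isolated in $\mathcal Z\cap(E\oplus\mathbb CV)$. So $s_iV\in\mathcal C$ for some nonzero $s_i\to0$. By (P1), $V\in\mathcal C$.

Let $G$ insert cones at two points $y_1,y_2$, with support in $U_{q+1}$ and $\|G\|<\varepsilon/4$. Mollification does not increase the norm. The gradients of the mollified fields converge off the two axes, hence a.e. both in $\Omega_R$ and on $\partial\mathcal O$. So (P2) gives
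$$G+V\in\mathcal C\quad\text{for all real }V\in C_c^\infty(U_{q+1})\text{ with }\|V\|<\varepsilon/2.\tag{7}$$

**Step 2: removing the Robin coefficient.** Let $\Pi\subset\partial\mathcal O$ consist of two patches around $y_1$ and $y_2$, so small that $\|\gamma1_\Pi\|_{L^n}<\varepsilon$. Put $\xi_1=(G,-\gamma1_\Pi)$, or $\xi_1=G$ in the Dirichlet case. We claim that
$$\xi_1+W\in\mathcal C\quad\text{for every test field }W\text{ with }\|W\|<\varepsilon/4.\tag{8}$$
In the Dirichlet case this is (7).

In the Robin case, $\mathrm{id}+G+W$ maps each patch vertically onto a Lipschitz graph $x_n=h(x')$. Let $a(x')$ be smooth, compactly supported in the patch, and small in the supremum norm. Let $\chi_1\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. On each patch, add to $G+W$ the field
$$L^{-1}a(x')\sin(Lx_1)\,\chi_1\big(L(x_n-\varphi(x'))\big)\,\mathbf e_n .$$
As $L\to\infty$, its norm is at most $C\|a\|_\infty+o(1)$, so (7) applies. Its support shrinks to the boundary. The area density of the new graph converges weak-* to
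$$A(a,\nabla h)=\frac1{2\pi}\int_0^{2\pi}\big(1+|\nabla h+a\cos\theta\,\mathbf e_1|^2\big)^{1/2}d\theta .$$
By (P2),
$$\Big(G+W,\ \gamma1_\Pi\Big(\frac{A(a,\nabla h)}{A(0,\nabla h)}-1\Big)\Big)\in\mathcal C .$$
By bounded a.e. approximation and (P2), this remains true for all small measurable $a$.

The function $A$ is even and strictly convex in $a$, and $\nabla h$ is bounded. So for every small $\tau>0$ we can choose a small $a$ making the ratio equal to $1+\tau$ on $\Pi$. Thus $(G+W,\tau\gamma1_\Pi)\in\mathcal C$ for all small $\tau>0$. By (P1), the same holds for $\tau=-1$. This proves (8).

**Step 3: counting dimensions.** The set $\{Y\in B:Y+\xi_1\in\mathcal Z\}$ is compact and analytic, hence finite. Proposition 4 applies at each of the corresponding points $Y+\xi_1$, with $S=\overline U_1\cup\dots\cup\overline U_q$. Its third hypothesis holds because the Grushin problems based at $(\lambda_j,0)$ are still invertible there.

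Take $m=\max m_j$. We obtain a finite-dimensional real space $E'$ of test fields such that, at each of these points, the jet map based at that point is a submersion on $E\times E'_{\mathbb C}$. Recall that $\mathcal Z$ does not depend on the Grushin problem. By Lemma 5, the set
$$\{(Y,W)\in B\times E'_{\mathbb C}:\ W\text{ small},\ Y+\xi_1+W\in\mathcal Z\}$$
has dimension at most $q+\dim E'-N<\dim E'$.

Its projection to $E'_{\mathbb C}$ is therefore a proper analytic subset near $0$. By (8), that projection contains a neighbourhood of $0$ in the real space $E'$, which is impossible. This completes the induction. ∎

## 6. Proof of Theorem A

Fix a compact set $K\subset\Lambda$ and an algebraic set $Z\subset\mathbb C^N$ of codimension greater than $d$. Call an obstacle *bad* if it has a list of $N$ resonances in $K$ that lies in $Z$. We show that the families containing no bad obstacle form an open dense set.

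This suffices. A tuple of transcendence degree less than $N-d$ lies in such a $Z$ defined over $\mathbb Q$. There are countably many such $Z$, and countably many compact sets exhaust $\Lambda$.

Openness follows from the continuity of resonances and the compactness of $K$ and $[0,1]^d$.

For density, we may assume that $\Phi_t=\mathrm{id}+X_t$, where $X_t$ is a polynomial in $t$ with coefficients in $C_c^\infty(U;\mathbb R^n)$. Such families are dense: shrink the support, mollify in $x$, and take Bernstein polynomials in $t$.

Fix $t_0$, and let $L$ be the total multiplicity of the resonances of $\Phi_{t_0}(\mathcal O_0)$ in $K$. If $L<N$, no nearby obstacle is bad. Otherwise, let $P(X)\in\mathbb C^L$ be the coefficient vector of the polynomial $P_V$ for these resonances, where $V=(X-X_{t_0})\circ\Phi_{t_0}^{-1}$. For real $X$ near $X_{t_0}$, the roots include all resonances of $(\mathrm{id}+X)(\mathcal O_0)$ in $K$.

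Let $\tilde Z$ be the image of $Z\times\mathbb C^{L-N}$ under the finite map from roots to coefficients. It is algebraic of codimension greater than $d$, and every bad $X$ near $X_{t_0}$ satisfies $P(X)\in\tilde Z$.

Theorem D gives an $L$-dimensional real space $E$ of smooth fields and a small ball $B\subset E_{\mathbb C}$ such that
$$P(X+Y)\ne P(X)\qquad(Y\in\partial B)$$
for $X=X_{t_0}$. By continuity, this holds for all $X$ in a complex $C^1$-neighbourhood $\mathcal V$ of $X_{t_0}$. For such $X$, the analytic set $\{Y\in B:P(X+Y)=P(X)\}$ is compact, hence finite.

It follows that, for every finite-dimensional space $F$ containing $E$ and $X_{t_0}$, all fibres of $P$ on $\mathcal V\cap F_{\mathbb C}$ have codimension at least $L$. Hence $P^{-1}(\tilde Z)$ has complex codimension greater than $d$ there. Its real points form a countable union of submanifolds of $F$ of real codimension greater than $d$.

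Cover $\{X_t\}$ by finitely many such neighbourhoods. Let $F$ be spanned by all the $X_t$ and the corresponding spaces $E$. The set of differences $X-X_t$, with $X\in F$ bad in one of these neighbourhoods and $t\in[0,1]^d$, has measure zero in $F$. For arbitrarily small $W\in F$ outside this set, the family $\Phi_t+W$ contains no bad obstacle. This proves density.

Finally, list $J$ distinct resonances with their full multiplicities. The transcendence degree is at most $J$, so $\sum_j m(\lambda_j)-d\le J$. ∎

## 7. Proof of Theorem C

**Step 1: multiple resonances for a conical obstacle.** Resonances of the unit ball in degree $\ell$ are the zeros of $H^{(1)}_\nu$ (Dirichlet) or of $(\lambda^{1-n/2}H^{(1)}_\nu(\lambda))'$ (Neumann), where $\nu=\ell+n/2-1$. By Olver's asymptotics [O], for large $\nu$ both functions have zeros at $\nu+O(\nu^{1/3})$. So we can choose $J$ distinct resonances with $|\arg\lambda|<\pi/2$, from degrees $\ell$ not divisible by $3$.

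Let $\mathcal H_0,\mathcal H_1,\mathcal H_2$ be the eigenspaces of the rotation by $2\pi/3$ in the $(x_1,x_2)$-plane, with $\mathcal H_0$ the invariant one. For equivariant $V$, the operator $T$ has a block $\mathcal H_1\to\mathcal H_2'$, whose transpose is the block $\mathcal H_2\to\mathcal H_1'$. The harmonics $(x_1\pm ix_2)^\ell$ show that, for $V=0$, these blocks are singular at the chosen resonances.

Let $G$ be a small equivariant field inserting three cones. By the operator Rouché theorem, the first block of $T(\cdot,G)$ is singular at nearby points $\lambda_1,\dots,\lambda_J$. So is its transpose. Hence $g_j=\dim\ker T(\lambda_j,G)\ge2$.

**Step 2: prescribing jets.** Apply Proposition 4 at $\xi_*=G$, with $m=3$, to the $2J$ points $\lambda_j,\lambda_j^*$. Use conjugate Grushin data at $\lambda_j$ and $\lambda_j^*$, so that their jets are conjugate for real fields.

Let $\mathcal J$ now denote the first $J$ jets. A nonzero real-linear functional annihilating their derivatives would give a complex-linear relation among all $2J$ jets. So there is a finite-dimensional real space $E'$ of test fields on which $W\mapsto\mathcal J(G+W)$ is a local diffeomorphism at $0$.

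Let $G_i$ be mollifications of $G$. The Grushin problems based at $(\lambda_j,G)$ are uniformly invertible at $G_i+W$, for large $i$, small $W\in E'_{\mathbb C}$ and $\lambda$ near $\lambda_j$. Indeed, they are uniformly coercive up to a compact operator that does not depend on $i$. A normalized sequence of approximate null vectors would thus have a nonzero weak limit along a subsequence. By symmetry and strong convergence, that limit would be a null vector of an invertible limiting problem.

By Lemma 1, the bounded holomorphic maps $W\mapsto\mathcal J(G_i+W)$ converge to $W\mapsto\mathcal J(G+W)$, and hence they converge in $C^1$ near $0$. So, for a large fixed $i$, every jet near $\mathcal J(G)$ is realized by a smooth real field $G_i+W$ that depends smoothly on the jet.

**Step 3: defective resonances.** The $j$-th component of $\mathcal J(G)$ is $\zeta M'+\zeta^2M''$, where $\zeta=z-z_j$. Since $g_j\ge2$, the complex quadratic form $M'$ has an isotropic vector. After a constant congruence, we may assume $M'_{11}=0$. Add to this jet
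$$\operatorname{diag}(s_j+\delta'\zeta^2,\ \delta,\dots,\delta),$$
with $\delta\ne0$, $\delta'$ and $s_j$ small. The Schur complement of the lower right block is
$$s_j+c_j\zeta^2+O(\zeta^3),$$
and we choose $\delta'$ so that all $c_j\neq0$.

At $s=0$, the determinant has a zero of order exactly two and the kernel is one-dimensional. By symmetry, the same holds at $\lambda_j^*$. This proves part 1.

**Step 4: stability.** Let $s$ range over a small cube centred at $0$ in $\mathbb C^J=\mathbb R^{2J}$. This gives a smooth $2J$-parameter family. The squared difference of the two roots near $z_j$ is $-4s_jc_j^{-1}(1+o(1))$. Hence the map from the cube to these $J$ squared differences has nonzero degree at $0$.

The corresponding map for any nearby family therefore has a zero. At that zero there are $J$ double resonances, together with their $J$ mirror images. This proves part 2. ∎

## 8. Proof of Theorem B

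The parameter is now $(V,\gamma\circ(\mathrm{id}+V)-\gamma)$, which depends smoothly on real $V\in C^1$. So, for compact $K\subset\Lambda$, the set of $\Phi$ with a multiple resonance in $K$ is $C^1$-closed. We must show that it has empty interior.

Suppose not. Since smooth maps are dense, the set contains a nonempty open subset $\mathcal V$ of $\mathcal F_0^h$ for some finite $h\ge4$. Shrink $\mathcal V$ around a point where the number of distinct resonances near $K$ is locally maximal. Then some resonance $\lambda(\Phi)$ has constant multiplicity at least two. It is smooth in $\Phi$, being the mean of a cluster of zeros of $\det M$. Shrink $\mathcal V$ again so that $\dim\ker T(\lambda(\Phi),\Phi)$ is constant.

At each $\Phi\in\mathcal V$ there is a nonzero $u\in\ker T$ with $(\partial_\lambda T)[u,u]=0$. If the kernel has dimension at least two, take an isotropic vector. Otherwise $M$ is a scalar with a multiple zero, and (2) applies.

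Extend $u$ to a smooth family of kernel elements, differentiate $Tu=0$, and pair with $u$. This gives $(\partial_WT)[u,u]=0$ for all $C^h$ fields $W$ supported in $U$, and by continuity for $C^1$ fields. Take $W$ normal to the boundary. By (3) and the first variation of area,
$$\nabla_{\rm tan}u\cdot\nabla_{\rm tan}u+\big(\gamma\mathfrak h+\partial_{\mathbf n}\gamma-\gamma^2-\lambda^2\big)u^2=0\quad\text{on }U\cap\partial\Phi(\mathcal O_0),\tag{9}$$
where $\mathfrak h=\operatorname{div}_{\rm tan}\mathbf n$ is the mean curvature.

Take a smooth member of $\mathcal V$. If $\gamma$ vanishes on a ball in $U$ that meets the boundary of its obstacle, then the two conventions for $\gamma$ agree for deformations in that ball. Theorem A gives a contradiction.

Otherwise, a small perturbation gives $\Phi\in\mathcal V$ whose boundary has an open piece in $U$ on which $\gamma\ne0$ and which is nowhere of class $C^{h,1/2}$. By Schauder theory, $u\in C^{h-1,1/2}$ up to the boundary. By unique continuation from Cauchy data, $u\neq0$ on a smaller open piece. There (9) gives $\mathfrak h\in C^{h-2,1/2}$. Schauder theory for the prescribed mean curvature equation then shows that this piece is $C^{h,1/2}$, a contradiction. ∎

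## References

- [AB] J. M. Arrieta, S. M. Bruschi, *Rapidly varying boundaries in equations with nonlinear boundary conditions. The case of a Lipschitz deformation*, Math. Models Methods Appl. Sci. 17 (2007).
- [C] E. M. Chirka, *Complex Analytic Sets*, Kluwer, 1989.
- [DD] E. N. Dancer, D. Daners, *Domain perturbation for elliptic equations subject to Robin boundary conditions*, J. Differential Equations 138 (1997).
- [DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.
- [FHL] O. Fürst, E.-M. Hekkelman, M. Leimbach, *Generic properties of the Laplace spectrum and eigenfunctions*, arXiv:2610.40859.
- [GK] J. Greilhuber, W. Kepplinger, *On Arnold's transversality conjecture for the Laplace–Beltrami operator*, arXiv:2312.16939.
- [H] D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations*, Cambridge University Press, 2005.
- [K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
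- [KZ] F. Klopp, M. Zworski, *Generic simplicity of resonances*, Helv. Phys. Acta 68 (1995).
- [MY] K. Matsushima, T. Yamada, *Exceptional points and defective resonances in an acoustic scattering system with sound-hard obstacles*, arXiv:2506.19229.
- [O] F. W. J. Olver, *The asymptotic expansion of Bessel functions of large order*, Philos. Trans. Roy. Soc. London A 247 (1954).
- [PS] Y. Privat, M. Sigalotti, *The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent*, arXiv:0809.2889.
- [PWZ] M. Petkovšek, H. Wilf, D. Zeilberger, *A = B*, A K Peters, 1996.
- [SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007).
- [U] K. Uhlenbeck, *Generic properties of eigenfunctions*, Amer. J. Math. 98 (1976).
- [X] H. Xiong, *Generic simplicity of resonances in obstacle scattering*, arXiv:2105.07494.
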